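\documentclass[aps,onecolumn,letterpaper,oneside,preprint,tightenlines,%
nobibnotes,nofootinbib,amsfonts,amssymb,amsmath,eqsecnum]{revtex4}

\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tL}{\tilde{L}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmt}{\mathrm{t}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\del}{\partial}

\begin{document}

\title{Type $X_{2}$ $\cN$-fold Supersymmetry from Products of
 First-order Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tanaka's theorem on the quasi-solvable and
$\cN$-fold supersymmetric systems associated with the $X_{2}$-Laguerre
polynomials. Two first-order operators map the exceptional subspace
into the polynomials of degree less than $\cN$, and two others map
these polynomials back. We show that their four products, together
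with the constants, span the whole family of quasi-solvable operators.
The partner family and its invariant subspace follow by transposing
the same first-order factors. We also prove that the family is
maximal, except at one point of the parameter space where a fifth
operator exists.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Exceptional polynomial subspaces are a source of \emph{quasi-solvable}
operators, that is, of differential operators with an explicitly known
finite-dimensional invariant space. Let $\cP_{n}$ be the space of
complex polynomials in $z$ of degree at most $n$. Following
Refs.~\cite{GKM07,GKM08}, we call a subspace of codimension $m$ in
$\cP_{n}$ an \emph{$X_{m}$ subspace} if some second-order linear
differential operator preserves it without preserving $\cP_{n}$.
Quasi-solvability is closely tied to $\cN$-fold supersymmetry
(SUSY)~\cite{AIS93,AST01,GT05}. Two Hamiltonians
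$H^{\pm}=-\frac{1}{2}\del_{q}^{2}+V^{\pm}(q)$ form an \emph{$\cN$-fold
SUSY pair} if there is a supercharge $P^{-}=\del_{q}^{\cN}+\cdots$ of
order $\cN$ such that
\begin{align}
P^{-}H^{-}=H^{+}P^{-},\qquad P^{+}H^{+}=H^{-}P^{+},\qquad
 P^{+}=(-1)^{\cN}(P^{-})^{\rmT},
\label{eq:susy}
\end{align}
where $\rmT$ is the formal transposition in $q$.

Tanaka~\cite{Ta10} found a four-parameter family of such pairs, now
called type $X_{2}$, in which each Hamiltonian preserves an $X_{2}$
subspace up to a gauge factor. The family contains one of Quesne's
rational radial oscillators~\cite{Qu09}, and its supercharge links her
two kinds of $X_{2}$-Laguerre polynomials. The proof in
Ref.~\cite{Ta10} is computational. Four second-order operators
$J_{1},\dots,J_{4}$ are exhibited and their actions on a basis are
worked out, with coefficients that are polynomials in three variables
filling up to six lines. Four partner operators $K_{1},\dots,K_{4}$
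are then calculated by the algorithm of Ref.~\cite{GT05}.

We know of no other proof for general $\cN$. The systems were extended
to position-dependent masses in Ref.~\cite{MRT12}, and the case
$\cN=3$ was rederived from the general theory of three-dimensional
invariant spaces in Ref.~\cite{Ta12}. Recent work treats quasi-exactly
solvable deformations of exceptional systems~\cite{LMPZ26a} and
monomial spaces with gaps~\cite{LMPZ26b}. The solvable members $J_{1}$
and $K_{1}$, on the other hand, are well understood. Quesne defined
her polynomials by applying first-order operators to Laguerre
polynomials, and the resulting Darboux factorizations of $J_{1}$ and
$K_{1}$ are found in Refs.~\cite{GKM10,STZ10}. In Ref.~\cite{GKM13},
flags of $X_{2}$ subspaces are described by conditions on derivatives
at one or two points, and the operators preserving a whole flag are
classified. These results do not cover the other members of Tanaka's
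family, which preserve no such flag.

In this paper, we show that a single additional pair of first-order
operators extends the Darboux factorization to a basis of the entire
family. Invariance can then be read off from the factors, and the
action of a second-order operator on a basis is never needed. To state
the result, we fix an integer $\cN\geq3$ and a number $\alpha\neq0,1$,
write $\del=\rmd/\rmd z$, and put
\begin{gather}
\beta=\alpha+\cN,\qquad s=\alpha+\beta-1,\qquad t=(\alpha-1)(\beta-1),\\
f_{a}=z^{2}+2(a-1)z+a(a-1),\qquad f=f_{\alpha},\qquad g=f_{\beta}.
\end{gather}
The four first-order operators are
\begin{subequations}
\label{eqs:ud}
\begin{align}
u_{1}&=z\del+\alpha+1,& u_{2}&=(z^{2}+t)\del-(\cN-3)z-2t,\\
d_{1}&=\del-1,& d_{2}&=z(z+s)\del-(\cN+1)z+\alpha(\alpha-1).
\end{align}
\end{subequations}
With the notation $(a\del+b)^{*}=a\del-(\cN-1)a'-b$, we define
\begin{align}
J_{ij}=f^{2}u_{i}f^{-2}d_{j},\qquad
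 K_{ij}=g^{2}d_{j}^{*}g^{-2}u_{i}^{*}\qquad(i,j=1,2).
\label{eq:JK}
\end{align}
Here and below, a function in a product of operators acts by
multiplication, and kernels are taken locally, away from the singular
points. We further set
\begin{align}
\cX_{n}^{-}=\{p\in\cP_{n+1}:f\text{ divides }p'-p\},\qquad
 \cX_{n}^{+}=\{g(y'+y)-g'y:y\in\cP_{n-1}\},
\label{eq:X}
\end{align}
and abbreviate $\cX^{\pm}=\cX_{\cN}^{\pm}$. In Ref.~\cite{Ta10} the two
spaces are instead given by the bases ($n=1,\dots,\cN$)
\begin{align}
\varphi_{n}&=(\alpha+n-2)z^{n+1}+2(\alpha+n-1)(\alpha-1)z^{n}
 +(\alpha+n)\alpha(\alpha-1)z^{n-1},
\label{eq:phi}\\
\chi_{n}&=(\beta-n)(\beta-n+1)z^{n+1}
 +2(\beta-n-1)(\beta-n+1)(\beta-1)z^{n}\notag\\
&\quad+(\beta-n-1)(\beta-n)\beta(\beta-1)z^{n-1}.
\label{eq:chi}
\end{align}
The results of that paper can now be collected as follows.

\begin{description}
\item[Theorem]
(a) Both $\cX^{-}$ and $\cX^{+}$ are $X_{2}$ subspaces of
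$\cP_{\cN+1}$. They contain $\varphi_{1},\dots,\varphi_{\cN}$ and
$\chi_{1},\dots,\chi_{\cN}$, respectively, and so are spanned by these
polynomials whenever the latter are linearly independent. The four
operators $J_{ij}$ preserve $\cX^{-}$, the four operators $K_{ij}$
preserve $\cX^{+}$, and each quadruple is linearly independent modulo
constants.

(b) Let $(\cN,\alpha)\neq(3,-3)$. The operators which preserve
$\cX^{-}$ and have the form
\begin{align}
p_{4}\del^{2}+p_{3}\del+p_{2}+p_{1}f^{-1}(\del-1),
\label{eq:form}
\end{align}
with polynomials $p_{1},\dots,p_{4}$, are exactly the linear
combinations of $1$ and the $J_{ij}$.

(c) Let $J=c_{0}+\sum c_{ij}J_{ij}$ and $K=c_{0}+\sum c_{ij}K_{ij}$,
where the constants $c_{ij}$ are not all zero. With the change of
variable $z(q)$ and the gauge factors $G_{\pm}$ of
Eq.~(\ref{eq:gauge}), the operators $H^{-}=-G_{-}JG_{-}^{-1}$ and
$H^{+}=-G_{+}KG_{+}^{-1}$ form an $\cN$-fold SUSY pair. The
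supercharge is given in factorized form by Eqs.~(\ref{eq:S}) and
(\ref{eq:P}), and $\ker P^{\pm}=G_{\pm}\cX^{\pm}$.

(d) The operator $J$ is \emph{solvable}, in the sense that it
preserves $\cX_{n}^{-}$ for every $n$, if and only if
$c_{12}=c_{21}=c_{22}=0$. The same holds for $K$ and $\cX_{n}^{+}$.
In this case $H^{-}$ and $H^{+}$ are, up to scaling and additive
constants, Quesne's case II oscillators with parameters $\alpha$ and
$\beta$. The spaces $\cX^{-}$ and $\cX^{+}$ then have bases of
eigenfunctions consisting of her $X_{2}$-Laguerre polynomials of the
second and the first kind, $\tL_{2,\nu+2}^{(\alpha)}(z)$ and
$\tL_{1,\nu+2}^{(-\beta)}(-z)$ with $0\leq\nu<\cN$.
\end{description}
In Ref.~\cite{Ta10}, $\varphi_{n}$ and $\chi_{n}$ are taken to have
degree $n+1$, which makes them independent. This holds unless
$\alpha\in\{-1,\dots,-\cN\}$, and the definition (\ref{eq:X}) covers
those values too. Part (b) is stated there without proof and without
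the exception, which we shall see is necessary.

The paper proceeds as follows. Section~\ref{sec:fact} deals with the
space $\cX^{-}$ and proves the first half of (a) together with (b).
In Section~\ref{sec:susy}, we move the first-order factors through the
supercharge and transpose them, which gives the second half of (a)
and (c). Section~\ref{sec:pot} proves (d) and recovers the two
examples of Ref.~\cite{Ta10}. Section~\ref{sec:discus} compares the
two proofs.

\section{Factorized Quasi-solvable Operators on the First $X_{2}$
 Subspace}
\label{sec:fact}

We write $J_{ij}=U_{i}D_{j}$ with $U_{i}=f^{2}u_{i}f^{-1}$ and
$D_{j}=f^{-1}d_{j}$. The invariance of $\cX^{-}$ under all four
operators is immediate from the two inclusions
\begin{align}
D_{j}\cX^{-}\subset\cP_{\cN-1},\qquad U_{i}\cP_{\cN-1}\subset\cX^{-},
\label{eq:incl}
\end{align}
which we now prove.

The operator $\del-1$ is a degree-preserving bijection of the
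polynomial ring. Hence $D_{1}$ maps $\cX^{-}$ bijectively onto
$\cP_{\cN-1}$. In particular, $\cX^{-}$ has dimension $\cN$ and
contains polynomials of each degree $2,\dots,\cN+1$. The operator
$d_{2}$ preserves $\cP_{\cN+1}$, because its degree-raising part
$z(z\del-\cN-1)$ annihilates $z^{\cN+1}$. Moreover,
\begin{align}
d_{2}=z(z+s)d_{1}+f,
\label{eq:d2}
\end{align}
so $f$ divides $d_{2}p$ for every $p\in\cX^{-}$. This proves the first
inclusion.

For the second, let $h$ and $m$ be polynomials and consider
\begin{align}
U=f^{2}(h\del+m)f^{-1}=h(f\del-f')+mf.
\label{eq:U}
\end{align}
Since $f''=2$, the product rule gives
\begin{align}
(\del-1)U=f\bigl[h\del^{2}+(h'+m-h)\del+m'-m\bigr]+R,\qquad
 R=(m+h-h')f'-2h.
\label{eq:R}
\end{align}
For $U_{1}$ and $U_{2}$ the polynomial $R$ is, respectively,
\begin{subequations}
\label{eqs:R12}
\begin{align}
(z+\alpha)f'-2z&=2f,
\label{eq:R1}\\
[z^{2}-(\cN-1)z-t]f'-2(z^{2}+t)&=2(z-\beta+1)f.
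\end{align}
\end{subequations}
Thus $f$ divides $(\del-1)U_{i}y$ for every polynomial $y$. Finally,
$U_{1}$ raises degrees by at most $2$, while
$U_{2}z^{k}=(k-\cN+1)z^{k+3}+\text{(lower terms)}$. Both therefore map
$\cP_{\cN-1}$ into $\cP_{\cN+1}$, and (\ref{eq:incl}) is proved.

The remaining assertions of (a) about $\cX^{-}$ follow by inspection.
The polynomials (\ref{eq:phi}) are
$\varphi_{n}=z^{n-1}[(\alpha+n)f-zf']=U_{1}z^{n-1}$, so they lie in
$\cX^{-}$. The coefficients of $\del^{2}$ in $J_{11}$, $J_{21}$,
$J_{12}$, and $J_{22}$ are
\begin{align}
z,\qquad z^{2}+t,\qquad z^{2}(z+s),\qquad z(z+s)(z^{2}+t).
\label{eq:lead}
\end{align}
They have degrees $1,2,3,4$, whence the linear independence. If
$h_{i}$ denotes the coefficient of $\del$ in $u_{i}$, then
\begin{align}
J_{ij}=\left(u_{i}-2h_{i}\frac{f'}{f}\right)d_{j},
\label{eq:Jexp}
\end{align}
which is of the form (\ref{eq:form}) by (\ref{eq:d2}). A second-order
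operator preserving $\cP_{\cN+1}$ has polynomial coefficients, as one
sees by applying it to $1$, $z$, and $z^{2}$. But $zf'/f$ has a pole
because $f\neq z^{2}$. Hence $J_{11}$ does not preserve $\cP_{\cN+1}$,
and $\cX^{-}$ is an $X_{2}$ subspace.

Although we shall not need it, multiplying out (\ref{eq:Jexp})
recovers the operators of Ref.~\cite{Ta10}. Up to additive constants,
\begin{align}
J_{1}=J_{11},\qquad J_{2}=J_{21},\qquad J_{3}=J_{12},\qquad
 sJ_{4}=sJ_{22}-tJ_{12}-s^{2}tJ_{11}.
\label{eq:dict}
\end{align}

We next prove (b), which is not used in the later sections. As in
Ref.~\cite{GKM13}, we look at leading terms at infinity and at the
poles. Let $T$ be an operator of the form (\ref{eq:form}) preserving
$\cX^{-}$. Division on the right by $\del-1=fD_{1}$ gives
\begin{align}
T=(Af\del+k)D_{1}+\gamma,
\label{eq:T}
\end{align}
where $A=p_{4}$, $\gamma=p_{2}+p_{3}+p_{4}$, and $k$ is a polynomial.
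Expand $T$ at infinity as
\begin{align}
T=\sum_{r\leq r_{0}}z^{r}\tau_{r}(z\del),\qquad\tau_{r_{0}}\neq0.
\label{eq:inf}
\end{align}
Each $\tau_{r}$ is a polynomial of degree at most $2$, whose quadratic
coefficient is the coefficient of $z^{r+2}$ in $A$. Invariance forces
$\tau_{r_{0}}(n)=0$ whenever $2\leq n\leq\cN+1$ and $n+r_{0}>\cN+1$.
Since $\tau_{r_{0}}$ cannot have three roots, $r_{0}\leq2$ and
$\deg A\leq4$. By (\ref{eq:lead}) we may subtract a combination of the
$J_{ij}$ and assume that $A$ is constant. Then $\tau_{2}$ has degree at
most $1$ and the two roots $\cN$ and $\cN+1$, so it vanishes. The
coefficients of $T$ thus grow at most like $z^{2}$, and
$\deg\gamma\leq2$.

The zeros of $f$ are distinct and non-zero. Let $\zeta$ be either of
them, let $p\in\cX^{-}$, and put $y=D_{1}p$. As $(\del-1)Tp$ vanishes
at $\zeta$, we have
\begin{align}
(Af'+k)y'+(k'-k)y+\gamma'p=0\qquad\text{at }z=\zeta.
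\label{eq:loc}
\end{align}
The space $\cX^{-}$ contains polynomials vanishing at $\zeta$ to orders
exactly $3$, $2$, and $0$. For $\cN\geq4$ we can take $(z-\zeta)f^{2}$,
$f^{2}$, and $\varphi_{1}$. For $\cN=3$ we replace the first by
\[
(z-\zeta)^{3}\bigl[\delta(4-\delta)+(\delta-3)(z-\zeta)\bigr],
\]
where $\zeta+\delta$ is the other zero of $f$. Here
$\delta^{2}=4(1-\alpha)$, so $\delta\neq4$ when $\alpha\neq-3$.
Inserting the three polynomials into (\ref{eq:loc}) in turn, we find
that $f$ divides $Af'+k$, $k'-k$, and $\gamma'$. Hence $\gamma$ is
constant, and $T-\gamma=UD_{1}$ with $U$ of the form (\ref{eq:U}) and
$h=A$. Now $U\cP_{\cN-1}=(T-\gamma)\cX^{-}\subset\cX^{-}$. The bound
$\deg Uz^{\cN-1}\leq\cN+1$ makes $m$ constant, and by (\ref{eq:R}) the
quadratic $f$ divides $R=(m+A)f'-2A$. Therefore $A=m=0$ and $T$ is
constant, which proves (b).

The exception in (b) cannot be removed. For $(\cN,\alpha)=(3,-3)$ and
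$x=z-2$, we have $f=x(x-4)$, and $\cX^{-}$ is spanned by
$e_{1}=x^{2}-2x-2$, $e_{2}=x^{3}-2x^{2}$, and $e_{3}=x^{4}$. The operator
\begin{align}
10\del^{2}-(f+16)\del+4x-(36x-64)f^{-1}(\del-1)
\label{eq:fifth}
\end{align}
sends them to $6e_{1}+2e_{2}$, $-12e_{1}+8e_{2}+e_{3}$, and
$-28e_{2}+16e_{3}$. Its leading coefficient is not a linear combination
of the polynomials (\ref{eq:lead}).

\section{The Supercharge and the Partner Operators}
\label{sec:susy}

In the variable $z$, the supercharge of Ref.~\cite{Ta10} is, up to a
left factor, the product
\begin{align}
S=\Lambda_{\beta-1}\cdots\Lambda_{\alpha+1}\Lambda_{\alpha},\qquad
 \Lambda_{a}=f_{a}^{-1}(f_{a+1}\del-f_{a+1}').
\label{eq:S}
\end{align}
Put $D^{(a)}=f_{a}^{-1}(\del-1)$, so that $D^{(\alpha)}=D_{1}$. The
identity $f_{a+1}-f_{a+1}'=f_{a}$ gives $\Lambda_{a}=1+f_{a+1}D^{(a)}$
and $D^{(a+1)}f_{a+1}=\del-f_{a}/f_{a+1}$. Together these yield
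$D^{(a+1)}\Lambda_{a}=\del D^{(a)}$, an instance of the permutability
of Darboux transformations used in Ref.~\cite{GKM10}. By induction on
the number of factors,
\begin{align}
D^{(\beta)}S=\del^{\cN}D_{1},\qquad
 S=1+\sum_{k=0}^{\cN-1}f_{\alpha+k+1}\del^{k}D_{1}.
\label{eq:S2}
\end{align}
For $p\in\cX^{-}$, the second formula shows that $Sp$ is a polynomial
and the first that it is annihilated by $\del-1$. Thus $Sp=0$. As $S$
has order $\cN$, we conclude that $\ker S=\cX^{-}$. The last two terms
of the sum in (\ref{eq:S2}), with $f_{\beta-1}=g-g'$, also give
\begin{align}
\frac{f}{g}S=\del^{\cN}+w\del^{\cN-1}+\cdots,\qquad
 w=-(\cN-1)\frac{f'}{f}-\frac{g'}{g}.
\label{eq:w}
\end{align}

The inclusions (\ref{eq:incl}) now say that $D_{j}$ and $U_{i}$ map
$\ker S$ and $\ker\del^{\cN}$ into each other, and a standard division
argument turns this into operator identities. Suppose that $X=a\del+b$
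maps $\ker Q_{1}$ into $\ker Q_{2}$, where
$Q_{l}=\del^{\cN}+w_{l}\del^{\cN-1}+\cdots$. Then
\begin{align}
Q_{2}X=\bigl[\hat{X}+a(w_{2}-w_{1})\bigr]Q_{1},\qquad
 \hat{X}:=X+\cN a'.
\label{eq:div}
\end{align}
Indeed, the terms of orders $\cN+1$ and $\cN$ on the two sides agree.
The difference thus has order less than $\cN$ and annihilates the
$\cN$-dimensional space $\ker Q_{1}$, so it is zero. We apply
(\ref{eq:div}) to $\del^{\cN}$ and the operator (\ref{eq:w}). For
$X=D_{j}$ the bracket equals $g^{-1}\hat{d}_{j}\,gf^{-1}$, and for
$X=U_{i}$ it equals $fg\,\hat{u}_{i}\,g^{-1}$. Hence
\begin{align}
\del^{\cN}D_{j}=g^{-1}\hat{d}_{j}S,\qquad
 SU_{i}=g^{2}\hat{u}_{i}g^{-1}\del^{\cN}.
\label{eq:half}
\end{align}
Composing the two relations, we obtain the intertwining relation
\begin{align}
SJ_{ij}=J_{ij}^{+}S,\qquad
 J_{ij}^{+}=g^{2}\hat{u}_{i}g^{-2}\hat{d}_{j}.
\label{eq:inter}
\end{align}

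The second $X_{2}$ subspace comes from transposing (\ref{eq:half}).
Let $\rmt$ denote the formal transposition in $z$, which reverses
products, fixes functions, and sends $\del$ to $-\del$. Then
$\hat{X}^{\rmt}=-X^{*}$, which explains the operation $*$ in
(\ref{eq:JK}). In terms of
\begin{align}
\bar{S}=(-1)^{\cN}S^{\rmt}g^{-2},\qquad
 \bar{U}_{j}=g^{2}d_{j}^{*}g^{-1},\qquad\bar{D}_{i}=g^{-1}u_{i}^{*},
\end{align}
the transposed relations are
$\bar{S}\bar{U}_{j}=-D_{j}^{\rmt}\del^{\cN}$ and
$\del^{\cN}\bar{D}_{i}=-U_{i}^{\rmt}\bar{S}$. Therefore
\begin{align}
\bar{U}_{j}\cP_{\cN-1}\subset\ker\bar{S},\qquad
 \bar{D}_{i}\ker\bar{S}\subset\cP_{\cN-1}.
\label{eq:incl+}
\end{align}
Since $d_{1}^{*}=\del+1$, the operator $\bar{U}_{1}=g(\del+1)-g'$ raises
degrees by exactly $2$. So $\cX^{+}=\bar{U}_{1}\cP_{\cN-1}$ is an
$\cN$-dimensional subspace of $\cP_{\cN+1}$, and it must be all of
$\ker\bar{S}$. By (\ref{eq:incl+}), it is preserved by the four
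products $K_{ij}=\bar{U}_{j}\bar{D}_{i}$.

The leading coefficients of the $K_{ij}$ are again (\ref{eq:lead}).
Since $u_{1}^{*}=z\del-\beta$, we have
$K_{11}=(\del+1-2g'/g)(z\del-\beta)$. This operator has a pole, because
$zg'/g$ is a polynomial only for $\beta=1$, and $\beta g'/g$ only for
$\beta=0$. Hence $\cX^{+}$ is an $X_{2}$ subspace. For non-integer
$\beta$, the operator $z\del-\beta$ is invertible on $\cP_{\cN+1}$, so
by (\ref{eq:incl+}) and a count of dimensions $\cX^{+}$ is the full
preimage of $g\cP_{\cN-1}$. It then contains $\chi_{n}$ for
$n\leq\cN$, since (\ref{eq:chi}) gives, term by term,
\begin{align}
(z\del-\beta)\chi_{n}=-(\beta-n-1)(\beta-n)(\beta-n+1)z^{n-1}g.
\end{align}
The linear dependence of $\chi_{n}$ and the basis
$\bar{U}_{1}1,\dots,\bar{U}_{1}z^{\cN-1}$ is a polynomial condition on
$\beta$, so it persists for all $\beta$. This completes the proof
of (a).

To prove (c), we write $J=A\del^{2}+B\del+C$, where $A\neq0$ by
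(\ref{eq:lead}), and put $J^{+}=c_{0}+\sum c_{ij}J_{ij}^{+}$. Then
$SJ=J^{+}S$ and $(J^{+})^{\rmt}=g^{-2}Kg^{2}$. With a dot for the
derivative in $q$, we define $z(q)$ and the gauge factors by
\begin{align}
\dot{z}^{2}=2A,\qquad G_{-}=A^{-1/4}\exp\int\frac{B}{2A}\,\rmd z,\qquad
 G_{+}=\frac{\dot{z}^{1-\cN}}{fg\,G_{-}}.
\label{eq:gauge}
\end{align}
As $\frac{1}{2}\del_{q}^{2}=A\del^{2}+\frac{1}{2}A'\del$, the operator
$H^{-}=-G_{-}JG_{-}^{-1}$ has Schr\"{o}dinger form. By (\ref{eq:w}),
\begin{align}
P^{-}=MSG_{-}^{-1},\qquad M=\dot{z}^{\cN}\frac{f}{g}\,G_{-}
 =\frac{\dot{z}}{g^{2}G_{+}},
\label{eq:P}
\end{align}
has leading term $\del_{q}^{\cN}$. Its kernel is $G_{-}\cX^{-}$, and
$P^{-}H^{-}=HP^{-}$ with $H=-MJ^{+}M^{-1}$. Comparing the coefficients
of $\del_{q}^{\cN+2}$ and $\del_{q}^{\cN+1}$ in the last relation shows
that $H$ has Schr\"{o}dinger form too, so that $H=H^{\rmT}$. The two
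transpositions are related by $Y^{\rmT}=\dot{z}Y^{\rmt}\dot{z}^{-1}$,
and thus
\begin{align}
H=H^{\rmT}=-G_{+}KG_{+}^{-1}=H^{+},\qquad
 P^{+}=\dot{z}\,G_{-}^{-1}\bar{S}G_{+}^{-1}.
\end{align}
This gives the first relation in (\ref{eq:susy}) and
$\ker P^{+}=G_{+}\cX^{+}$. The second relation in (\ref{eq:susy}) is
the transpose of the first, and (c) is proved. Since $H^{-}$ and
$P^{-}$ determine $H^{+}$, the operators $K_{1},\dots,K_{4}$ of
Ref.~\cite{Ta10}, taken at the parameter $\beta$, are given by
(\ref{eq:dict}) with $K$ in place of $J$.

\section{Solvability and Examples of Potentials}
\label{sec:pot}

If $c_{12}$ or $c_{22}$ is non-zero, then $\deg A\geq3$. If both vanish
but $c_{21}\neq0$, the coefficients of $\del$ in $J$ and $K$ grow like
$-c_{21}z^{2}$ and $c_{21}z^{2}$. In either case the expansions
(\ref{eq:inf}) of $J$ and $K$ have $r_{0}\geq1$. Both operators then
raise the degree of every polynomial of sufficiently high degree, and
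neither is solvable.

It remains to study $J_{11}=U_{1}D_{1}$ and
$K_{11}=\bar{U}_{1}\bar{D}_{1}$, which are the known Darboux
factorizations~\cite{GKM10,STZ10}. Reversing the factors, we have
\begin{align}
D_{1}U_{1}=z\del^{2}+(\alpha+2-z)\del+1-\alpha,\qquad
 \bar{D}_{1}\bar{U}_{1}=z\del^{2}+(z-\beta)\del+2-\beta.
\label{eq:Lag}
\end{align}
The first identity is (\ref{eq:R}) with (\ref{eq:R1}), and holds for
every $\alpha$. The second is its transpose with $\alpha$ replaced by
$\beta$. Both operators in (\ref{eq:Lag}) preserve every $\cP_{n-1}$.
Since $D_{1}:\cX_{n}^{-}\to\cP_{n-1}$ and
$\bar{U}_{1}:\cP_{n-1}\to\cX_{n}^{+}$ are bijections, $J_{11}$ and
$K_{11}$ are solvable. By Laguerre's equation, the operators
(\ref{eq:Lag}) have the eigenfunctions $L_{\nu}^{(\alpha+1)}(z)$ and
$L_{\nu}^{(-\beta-1)}(-z)$, with eigenvalues $1-\alpha-\nu$ and
$2-\beta+\nu$. In our notation, Quesne's definitions of the two kinds
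of $X_{2}$-Laguerre polynomials (Ref.~\cite{Qu09}, Section~2.2.2) are
\begin{align}
(\nu+\alpha-1)\tL_{2,\nu+2}^{(\alpha)}(z)=U_{1}L_{\nu}^{(\alpha+1)}(z),
 \qquad
 \tL_{1,\nu+2}^{(-\beta)}(-z)=\bar{U}_{1}L_{\nu}^{(-\beta-1)}(-z).
\end{align}
The first gives $D_{1}\tL_{2,\nu+2}^{(\alpha)}=-L_{\nu}^{(\alpha+1)}$,
which extends to $\alpha=1-\nu$ by continuity. These polynomials thus
correspond to the Laguerre bases under the two bijections. For
$0\leq\nu<\cN$ they form bases of $\cX^{-}$ and $\cX^{+}$ consisting of
eigenfunctions of $J_{11}$ and $K_{11}$. The first example below
identifies the potentials and so completes the proof of (d). Constant
factors in $G_{\pm}$ are omitted.

\medskip
\noindent
\textit{Example 1.} $J=2J_{11}$.

\medskip
\noindent
Change of variable: $z=q^{2}$.

\medskip
\noindent
Gauge factors: By (\ref{eq:Jexp}), $B/A=-1+(\alpha+1)/z-2f'/f$, so that
\begin{align}
G_{-}=\frac{q^{\alpha+1/2}\,\rme^{-q^{2}/2}}{f_{\alpha}(q^{2})},\qquad
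 G_{+}=\frac{q^{-\beta+1/2}\,\rme^{q^{2}/2}}{f_{\beta}(q^{2})}.
\end{align}
Potentials: From $H^{-}G_{-}=-CG_{-}$ we get
$V^{-}=\ddot{G}_{-}/(2G_{-})-C$, where $C=4zf'/f-2(\alpha+1)$. Using
(\ref{eq:R1}) and $f'^{2}=4(f+1-\alpha)$, we find
\begin{align}
V^{-}=\frac{q^{2}}{2}+\frac{4\alpha^{2}-1}{8q^{2}}
 +\frac{4(q^{2}-\alpha+1)}{f_{\alpha}(q^{2})}
 -\frac{16(\alpha-1)q^{2}}{f_{\alpha}(q^{2})^{2}}+\alpha-3.
\label{eq:V}
\end{align}
Up to an additive constant, $2V^{-}$ is the case II potential of
Ref.~\cite{Qu09} with $\omega=2$ and $l=\alpha-1/2$. Since
$\hat{u}_{1}=z\del+\beta+1$ and $\hat{d}_{1}=d_{1}$, the operator
$J_{11}^{+}$ is $J_{11}$ with $\alpha$ replaced by $\beta$. Hence
$V^{+}$ is (\ref{eq:V}) with the same replacement, and the pair is
shape invariant. For $\alpha>1$ the polynomials $f$ and $g$ have no
real zeros, and $G_{-}\cX^{-}$ lies in $L^{2}(0,\infty)$ while
$G_{+}\cX^{+}$ does not.

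\medskip
\noindent
\textit{Example 2.} $J=J_{21}/2$ with $\alpha>1$.

\medskip
\noindent
Change of variable: $z=\sqrt{t}\,\sinh q$.

\medskip
\noindent
Gauge factors: Now $B/A=-1-[(\cN-3)z+2t]/(z^{2}+t)-2f'/f$, so that
\begin{align}
G_{-}=\frac{\rme^{-\Phi}}{(\cosh q)^{\cN/2-1}f},\qquad
 G_{+}=\frac{\rme^{\Phi}}{(\cosh q)^{\cN/2}g},\qquad
 \Phi=\frac{z}{2}+\sqrt{t}\,\arctan(\sinh q).
\end{align}
This is the hyperbolic model of Ref.~\cite{Ta10}. Because of the
factors $\rme^{\mp z/2}$, no non-zero element of $G_{\mp}\cX^{\mp}$ is
square integrable on the real line.

\section{Discussion and Summary}
\label{sec:discus}

We have derived the type $X_{2}$ $\cN$-fold SUSY systems from the four
first-order operators (\ref{eqs:ud}). The number of quasi-solvable
operators has a plain explanation: there are two maps from $\cX^{-}$
to $\cP_{\cN-1}$ and two maps back. The formulas of Ref.~\cite{Ta10}
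for the actions of $J_{1},\dots,J_{4}$ on a basis are replaced by the
relation (\ref{eq:d2}) and the two polynomial identities
(\ref{eqs:R12}), of degrees $2$ and $3$. The calculation of the
partner operators and the repeated integration that produced their
invariant space are replaced by the transposition of (\ref{eq:half}).
The factors $U_{1}$, $D_{1}$, $\bar{U}_{1}$, and $\bar{D}_{1}$ belong
to the solvable case and were known~\cite{Qu09,GKM10,STZ10}. What we
have added is the $\cN$-dependent pair $U_{2}$, $D_{2}$ and the use of
the mixed products.

The idea of building the operators on a subspace of a polynomial ring
from operators into and out of the whole ring is familiar from the
theory of differential operators on curves, in particular from the
work of Cannings and Holland~\cite{CH94}. We have used none of its
results. The point in the present setting is that first-order factors
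suffice and can be chosen to respect the degree bounds.

The factorized form also settles the special values of the parameters.
The operators (\ref{eq:JK}) and the spaces (\ref{eq:X}) remain well
defined where the bases (\ref{eq:phi}) and (\ref{eq:chi}) degenerate,
and at $s=0$, where $J_{4}$ is undefined. Maximality fails only at
$(\cN,\alpha)=(3,-3)$, owing to the operator (\ref{eq:fifth}). Part (b)
concerns operators of the form (\ref{eq:form}), as does the
corresponding statement in Ref.~\cite{Ta10}. If arbitrary coefficients
are allowed, then for $\cN=3$ there are eight independent non-constant
operators~\cite{Ta12}.

\end{document}
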